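\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newcommand\EE{{\mathbb E}}
\newcommand\NN{{\mathbb N}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\1{{\mathbf 1}}
\newcommand\SetOf[2]{\left\{#1 \mid #2\right\}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title[Log-concavity of vector partition functions]{Generalized permutahedra and log-concavity of vector partition functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Barvinok (2007) asked whether the number of contingency tables is a log-concave function of the margins.
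  We study this question for arbitrary totally unimodular systems of equations, and in that generality we answer it in the negative.
  First, we determine all valid inequalities between two products of two flow counts with the same total demand; they are governed by generalized permutahedra.
  Second, we show that log-concavity fails for three right hand sides.
  For any fixed number of them, at least three, the optimal correction factor is exponential in the number of equations and independent of the size of the data.
  Third, we prove Barvinok's inequality without correction for all planar networks.
\end{abstract}

\maketitle

\section{Introduction}
Counting the nonnegative integer solutions of a linear system $Ax=b$ is a basic task in combinatorics, statistics and representation theory.
Their number $T(b)$ is the \emph{vector partition function} of $A$.
If $A$ is the incidence matrix of a directed graph, then $T(b)$ counts integer flows.
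The complete bipartite graph yields \emph{contingency tables}, i.e., nonnegative integer matrices with given row and column sums, and the complete acyclic graph yields Kostant's partition function.
By the Brunn--Minkowski inequality the volume of the polytope of real solutions is log-concave in $b$.
The corresponding statement for integer solutions reads
\begin{equation}\label{eq:barvinok}
  T(b_1)^{\alpha_1}\cdots T(b_p)^{\alpha_p} \ \leq \ T(b) \qquad \text{for } b=\alpha_1b_1+\dots+\alpha_pb_p \enspace ,
\end{equation}
where $b,b_1,\dots,b_p$ are integral, and the $\alpha_i$ are positive and sum to one.
Barvinok asked if \eqref{eq:barvinok} holds for weighted contingency tables and flows \cite{Barvinok:2007}; see also \cite{Barvinok:2012}.
For general matrices it fails for the trivial reason that $Ax=b$ may have real solutions but no integral ones.
Totally unimodular matrices are free of this defect, and so they form the natural setting for the problem.

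For $m\times n$ tables whose entries sum to $N$, Barvinok proved \eqref{eq:barvinok} up to a factor $N^{O(m+n)}$.
Lorentzian polynomials \cite{Lorentzian} led to sharper estimates for the number of tables \cite{BLP} and to the log-concavity of Kostant's partition function along the directions $e_i-e_j$ \cite{HMMS}.
Exact midpoint inequalities for coordinatewise rounding in $\ZZ^n$ are due to Klartag and Lehec \cite{KL} and to Halikias, Klartag and Slomka \cite{HKS}.
The closest work that we know of is a recent announcement by Leake and Mohammadi Yekta \cite{LY}.
It establishes \eqref{eq:barvinok} for \emph{collinear} points, treats totally unimodular systems, and conjectures a generalization of Barvinok's inequality.
We quote that announcement from memory and could not compare its statements or proofs with ours.
Accordingly, we claim no novelty for the collinear case (Corollary~\ref{cor:lines}), which we prove only because we need it.

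Joswig, Klimm and Spitz \cite{JKS} analyzed the SIM-bodies of auction theory.
They recognized these polytopes as generalized permutahedra, wrote them as Minkowski sums whose coefficients are the parameters, and deduced that the volume is Lorentzian, hence log-concave.
The polytope of feasible right hand sides has a similar structure.
For a network it is a generalized permutahedron, and it is a Minkowski sum whose coefficients are the capacities.
We use a quadratic recursion over its Minkowski summands.
This gives Theorem~\ref{thm:permutahedra}: for $b_1+b_2=c_1+c_2$, the inequality $T(b_1)T(b_2)\leq T(c_1)T(c_2)$ holds in all networks if and only if every generalized permutahedron which contains $b_1$ and $b_2$ also contains $c_1$.

Our main result, Theorem~\ref{thm:main}, decides what happens for three or more points.
There are totally unimodular matrices whose vector partition functions violate \eqref{eq:barvinok} with $p=3$, by a factor which is exponential in the number $r$ of rows.
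On the other hand, \eqref{eq:barvinok} always holds up to the factor $(2\lceil\log_2p\rceil+1)^r$.
For contingency tables this replaces Barvinok's factor by one which does not depend on the margins.

The counterexample counts families of $3\times3$ tables with a common first row.
It is not a flow problem, and so Barvinok's original question for a single table is \emph{not} decided here.
The last part of the paper contains what we can say about that special case.
The inequality \eqref{eq:barvinok} holds for all $p$ if the network is planar (Theorem~\ref{thm:planar}).
Its coefficientwise strengthening, which is true for midpoints, fails for three pairs of margins of a $20\times20$ table (Proposition~\ref{prop:cube}).

\section{Zonotopes of Right Hand Sides}
\label{sec:zonotopes}
Throughout, $A\in\ZZ^{r\times n}$ is \emph{totally unimodular}, i.e., all its minors lie in $\{0,\pm1\}$.
This property is preserved by appending columns $\pm e_i$.
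We write $[n]=\{1,\dots,n\}$ and $\NN=\{0,1,2,\dots\}$.
Inequalities, congruences, absolute values and roundings of vectors are taken coordinatewise.
An \emph{integral box} is a nonempty set $[\ell,\ell']=\SetOf{x}{\ell\leq x\leq \ell'}$ with $\ell$ and $\ell'$ integral.
We use two classical results; see \cite[Theorem 19.3]{Schrijver}.
By the theorem of Hoffman and Kruskal, if $b$ is integral and $Ax=b$ has a real solution in an integral box, then it has an integral solution in that box.
By the theorem of Ghouila-Houri, a matrix is totally unimodular if and only if each set of its columns has a signed sum with all entries in $\{0,\pm1\}$.

A function $f:\ZZ\to\RR_{\geq0}$ is \emph{log-concave} if its support is an interval and $f(t)^2\geq f(t-1)f(t+1)$ for all $t$.
A \emph{weight} is a product $\varphi(x)=\varphi_1(x_1)\cdots\varphi_n(x_n)$ of nonzero log-concave functions with finite support.
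We let
\[
  T(b) \ = \ \sum_{x\in\ZZ^n,\ Ax=b}\varphi(x) \qquad \text{for } b\in\ZZ^r \enspace .
\]
Barvinok's weighted counts arise from $\varphi_e(t)=W_e^t$ for $0\leq t\leq M$, and vector partition functions from $W_e=1$.
The cutoff $M$ has no effect on finitely many given right hand sides with bounded solution sets, once it is large enough.

A \emph{network} is a directed graph on a node set $V$ together with a weight.
Its matrix has the column $e_i-e_j$ for each arc $(i,j)$, and it is totally unimodular.
For $b\in\RR^V$ and $S\subseteq V$ we abbreviate $b(S)=\sum_{i\in S}b_i$.
A \emph{generalized permutahedron} is a polytope in $\RR^V$ all of whose edges have directions $e_i-e_j$.
Each such polytope is defined by one equation $b(V)=z_V$ and inequalities $b(S)\leq z_S$ for $S\subseteq V$; see \cite{Postnikov,PRW}.

\begin{example}
  By \cite{JKS} a SIM-body is a Minkowski sum $\sum_k\beta_kQ(k,m)$, where $Q(k,m)$ consists of the points in $[0,1]^m$ with coordinate sum at most $k$.
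  Suppose that all $\beta_k$ are nonnegative integers.
  Consider the $0/1$-matrices with $m$ rows which have, for each $k$, a block of $\beta_k$ columns with at most $k$ ones each.
  These matrices are flows from the rows through the columns to a sink.
  Their row sum vectors are the lattice points of the SIM-body, and $T$ counts in how many ways such a point is a sum of lattice points of the summands $Q(k,m)$.
\end{example}

Let $a_1,\dots,a_n$ be the columns of $A$.
For $w\in\NN^n$ and $u\in\ZZ^r$ we define
\[
  Z(w) \ = \ \sum_{e=1}^n w_e\,[-a_e,a_e] \qquad\text{and}\qquad
  N_w(u) \ = \ \#\SetOf{x\in\ZZ^n}{0\leq x\leq w,\ A(2x-w)=u} \enspace ,
\]
where $[-a_e,a_e]$ denotes the segment from $-a_e$ to $a_e$.
The zonotope $Z(w)$ is symmetric about the origin.
For a network it is a generalized permutahedron.
Translating shows that the number of integral solutions of $Ax=b$ in the integral box $[\ell,\ell+w]$ equals
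\begin{equation}\label{eq:box}
  N_w\bigl(2b-A(2\ell+w)\bigr) \enspace .
\end{equation}

\begin{lemma}\label{lem:positive}
  We have $N_w(u)>0$ if and only if $u\in Z(w)$ and $u\equiv Aw \pmod 2$.
\end{lemma}
\begin{proof}
  The first condition says that $Ax=(u+Aw)/2$ has a real solution in $[0,w]$.
  The second one says that this right hand side is integral.
  Now apply the theorem of Hoffman and Kruskal.
\end{proof}

The next identity relates the count for $Z(w)$ to the counts for its Minkowski summands.
Squaring a count in order to recurse on subgraphs is a device which Csikv\'ari and Imolay \cite{CI} used for Eulerian orientations.

\begin{lemma}\label{lem:square}
  For all $w\in\NN^n$ and $u\in\ZZ^r$ we have
  \[
    N_w(u)^2 \ = \ \sum_{d\in\ZZ^n,\ Ad=0,\ |d|\leq w} N_{w-|d|}(u) \enspace .
  \]
\end{lemma}
\begin{proof}
  To a pair $(x,x')$ of integer vectors we assign $d=x-x'$ and $y=\min(x,x')$.
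  This is a bijection of $\ZZ^n\times\ZZ^n$ onto itself.
  Both $x$ and $x'$ lie in $[0,w]$ if and only if $0\leq y\leq w-|d|$.
  Moreover, the vectors $2x-w$ and $2x'-w$ equal $2y-(w-|d|)\pm d$.
  So $A$ maps both to $u$ if and only if $Ad=0$ and $A(2y-(w-|d|))=u$.
\end{proof}

For $u,v\in\ZZ^r$ we write $v\preceq u$ if each zonotope $Z(w)$, for $w\in\NN^n$, which contains $u$ also contains $v$.
In particular, $0\preceq u$ for all $u$.
This relation only concerns the existence of real solutions.
Nonetheless it controls the number of integral ones.

\begin{proposition}\label{prop:compare}
  Let $v\preceq u$, and let $w,w'\in\NN^n$ satisfy $w\leq w'$ and $v\equiv Aw'\pmod2$.
  Then $N_w(u)\leq N_{w'}(v)$.
\end{proposition}
\begin{proof}
  We use induction on $w_1+\dots+w_n$, and we may assume that $N_w(u)\geq1$.
  Then $u\in Z(w)$, and thus $v\in Z(w)\subseteq Z(w')$.
  Lemma~\ref{lem:positive} yields $N_{w'}(v)\geq1$.

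  Let $d\neq0$ be integral with $Ad=0$ and $|d|\leq w$.
  Since $A|d|\equiv Ad=0\pmod2$, the induction hypothesis applies to $w-|d|$ and $w'-|d|$.
  We sum over all such $d$; for $w=0$ the sum is empty.
  By Lemma~\ref{lem:square},
  \[
    N_w(u)^2-N_w(u) \ = \ \sum_d N_{w-|d|}(u) \ \leq \ \sum_d N_{w'-|d|}(v) \ \leq \ N_{w'}(v)^2-N_{w'}(v) \enspace .
  \]
  The claim follows because $t^2-t$ is strictly increasing for $t\geq1$.
\end{proof}

\section{Two Right Hand Sides}
\label{sec:two}
We now pass from boxes to arbitrary weights.
Sorting pairs of solutions by their sum gives
\begin{equation}\label{eq:pairs}
  T(b_1)\,T(b_2) \ = \ \sum_{As=b_1+b_2}\ \sum_{Ax=b_1}\varphi(x)\,\varphi(s-x) \enspace .
\end{equation}

\begin{lemma}\label{lem:layers}
  For each $s\in\ZZ^n$ the function $x\mapsto\varphi(x)\varphi(s-x)$ on $\ZZ^n$ is a finite nonnegative combination of indicator functions of integral boxes $[\ell,s-\ell]$.
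\end{lemma}
\begin{proof}
  The function $t\mapsto\varphi_e(t)\varphi_e(s_e-t)$ is log-concave and symmetric about $s_e/2$.
  Hence its nonempty superlevel sets at positive levels are integer intervals which are symmetric about $s_e/2$, and it is a nonnegative combination of their indicator functions.
  Multiply these expressions over $e\in[n]$.
\end{proof}

\begin{proposition}\label{prop:exchange}
  Let $b_1,b_2,c_1,c_2\in\ZZ^r$ satisfy $b_1+b_2=c_1+c_2$ and $c_1-c_2\preceq b_1-b_2$.
  Then $T(b_1)T(b_2)\leq T(c_1)T(c_2)$, and this holds separately for each $s$ in \eqref{eq:pairs}.
\end{proposition}
\begin{proof}
  Fix $s$ with $As=b_1+b_2$ and a box $[\ell,s-\ell]$ from Lemma~\ref{lem:layers}, and let $w=s-2\ell$.
  By \eqref{eq:box} the box contains $N_w(b_1-b_2)$ integral solutions of $Ax=b_1$ and $N_w(c_1-c_2)$ integral solutions of $Ax=c_1$.
  As $c_1-c_2\equiv As\equiv Aw\pmod2$, Proposition~\ref{prop:compare} applies with $w'=w$.
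\end{proof}
For Barvinok's weights, the last assertion says that $T(c_1)T(c_2)-T(b_1)T(b_2)$ has nonnegative coefficients as a polynomial in the $W_e$.

\begin{corollary}[cf.\ \cite{LY}]\label{cor:lines}
  For all $b,c\in\ZZ^r$ the function $j\mapsto T(b+jc)$ is log-concave on $\ZZ$.
  Hence \eqref{eq:barvinok} holds if $b_1,\dots,b_p$ are collinear.
\end{corollary}
\begin{proof}
  Since $0\preceq2c$, Proposition~\ref{prop:exchange} gives $T(b+c)T(b-c)\leq T(b)^2$ for every $b$.
  The support of $\varphi$ is the set of lattice points of an integral box $B$.
  By the theorem of Hoffman and Kruskal the support of $T$ is the set of lattice points of the convex set $AB$.
  So the support in $j$ is an interval.
  For the second claim let $c$ be a primitive direction vector of the line.
\end{proof}

For networks we obtain a complete description.

\begin{theorem}\label{thm:permutahedra}
  Let $b_1,b_2,c_1,c_2\in\ZZ^V$ have coordinate sum zero, and let $b_1+b_2=c_1+c_2$.
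  The following are equivalent.
  \begin{enumerate}[(a)]
  \item Each generalized permutahedron which contains $b_1$ and $b_2$ also contains $c_1$.
  \item Each network on $V$ satisfies $T(b_1)T(b_2)\leq T(c_1)T(c_2)$.
  \item For each $S\subseteq V$ the number $c_1(S)$ lies weakly between $b_1(S)$ and $b_2(S)$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Assume (a), fix a network, and suppose that $b_1-b_2\in Z(w)$.
  By symmetry the generalized permutahedron $\frac12(b_1+b_2+Z(w))$ contains $b_1$ and $b_2$.
  So it contains $c_1$, which means that $c_1-c_2\in Z(w)$.
  Thus $c_1-c_2\preceq b_1-b_2$, and Proposition~\ref{prop:exchange} gives (b).

  Assume (b), and let $\emptyset\neq S\subsetneq V$.
  Take a directed path through $V$ which visits the nodes of $S$ first.
  Each integral $b$ with $b(V)=0$ is realized by a unique flow, and this has the value $b(S)$ on the arc leaving $S$.
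  On that arc let $\varphi_e$ be the indicator function of the interval between $b_1(S)$ and $b_2(S)$.
  On all other arcs take the indicator function of a sufficiently large interval.
  Then $T(b_1)=T(b_2)=1$, whence $T(c_1)>0$, and this is (c).

  Finally, (c) implies (a) by the inequality description of generalized permutahedra.
\end{proof}

\begin{example}
  Equivalently, $T(b)T(b+u+v)\leq T(b+u)T(b+v)$ holds in all networks if and only if $u(S)v(S)\geq0$ for all $S\subseteq V$.
  For distinct nodes $i,j,k,l$ the condition is satisfied by $u=e_i-e_k$ and $v=e_j-e_k$.
  It is violated by $u=e_i-e_k$ and $v=e_j-e_l$.
\end{example}

We return to general $A$ and record a version in which the right hand side ranges over a box.
For an integral box $Q\subset\RR^r$ let $T(Q)$ be the sum of $T(b)$ over all $b\in Q\cap\ZZ^r$.

\begin{lemma}\label{lem:windows}
  If $Q_0,Q_1,Q$ are integral boxes with $\frac12(Q_0+Q_1)\subseteq Q$, then $T(Q_0)T(Q_1)\leq T(Q)^2$.
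\end{lemma}
\begin{proof}
  We sort the pairs counted on either side by their sum $s$ and apply Lemma~\ref{lem:layers}.
  Fix $s$ and $B=[\ell,s-\ell]$, and put
  \[
    K \ = \ Q_0\cap(As-Q_1) \qquad\text{and}\qquad K' \ = \ Q\cap(As-Q) \enspace .
  \]
  The matrix $A'=(A\mid -I)$ is totally unimodular.
  It suffices to show that its kernel has at most as many lattice points in $B\times K$ as in $B\times K'$.
  We may assume that $K\neq\emptyset$.

  For $y,y'\in K$ both points $\frac12(As\pm(y-y'))$ lie in $\frac12(Q_0+Q_1)\subseteq Q$.
  Their sum is $As$, so they lie in $K'$, and their difference is $y-y'$.
  Hence the vectors $w$ and $w'$ of side lengths of the integral boxes $B\times K$ and $B\times K'$ satisfy $w\leq w'$.
  The center of $B\times K'$ is $\frac12(s,As)$, which lies in the kernel of $A'$.
  In particular, $w'\equiv(s,As)$ and $A'w'\equiv0\pmod2$.
  By \eqref{eq:box}, applied to $A'$, the two numbers in question are $N_w(u)$, for some $u$, and $N_{w'}(0)$.
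  Now use Proposition~\ref{prop:compare}.
\end{proof}

\section{Three or More Right Hand Sides}
\label{sec:three}
A function on $\ZZ^r$ which is concave along every line need not extend to a concave function on $\RR^r$.
To measure the difference, let $\kappa(r,p)$ be the least constant such that
\[
  T(b_1)^{\alpha_1}\cdots T(b_p)^{\alpha_p} \ \leq \ \kappa(r,p)\cdot T(b)
\]
for all totally unimodular matrices with $r$ rows, all weights, and all convex combinations as in \eqref{eq:barvinok}.
Corollary~\ref{cor:lines} says that $\kappa(r,2)=1$.

\begin{theorem}\label{thm:main}
  For all $r\geq1$ and $p\geq3$ we have
  \[
    \frac13\left(\frac98\right)^{\lfloor(r-1)/4\rfloor/3} \ \leq \ \kappa(r,p) \ \leq \ \Bigl(2\bigl\lceil\log_2\min(p,r+1)\bigr\rceil+1\Bigr)^r \enspace .
  \]
  The lower bound already holds for vector partition functions without weights.
  In particular, there is a totally unimodular matrix with $121$ rows whose vector partition function violates \eqref{eq:barvinok}, and $\kappa(r,p)=2^{\Theta(r)}$ for each fixed $p\geq3$.
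\end{theorem}
We prove the two bounds separately.

\subsection*{Tables with a common row}
Fix $q\in\NN$ and integers $\rho,\sigma\geq0$ with $\rho+\sigma\leq3$.
We consider $q$ contingency tables of format $3\times3$, with row sums $(\rho,\sigma,3-\rho-\sigma)$ and column sums $(1,1,1)$, which share their first row.
Let $x$ be that row, and let $y^k$ and $z^k$ be the other two rows of the $k$-th table.
These families are the nonnegative integer solutions of the system
\begin{equation}\label{eq:system}
  \begin{aligned}
    x_1+x_2+x_3 \ &= \ \rho \enspace, \\
    y^k_1+y^k_2+y^k_3 \ &= \ \sigma && \text{for } k\in[q] \enspace,\\
    x_j+y^k_j+z^k_j \ &= \ 1 && \text{for } k\in[q],\ j\in\{1,2\} \enspace,\\
    x_1+x_2+y^k_1+y^k_2-z^k_3 \ &= \ \rho+\sigma-1 && \text{for } k\in[q] \enspace .
  \end{aligned}
\end{equation}
Indeed, given the first two lines, the last one is equivalent to $x_3+y^k_3+z^k_3=1$.
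The matrix $A_q$ of \eqref{eq:system} has $4q+1$ rows and $6q+3$ columns.
The right hand side $b(\rho,\sigma)$ is an affine function of $(\rho,\sigma)$.

\begin{lemma}\label{lem:TU}
  The matrix $A_q$ is totally unimodular.
\end{lemma}
\begin{proof}
  The columns of $x_3$, $y^k_3$ and $z^k_j$ are unit vectors up to sign, so we may omit them.
  We verify the criterion of Ghouila-Houri for an arbitrary set $C$ of the remaining columns.
  Write $\xi_j$ and $\eta^k_j$ for the signs of $x_j$ and $y^k_j$, with the value zero for columns outside $C$.
  We need that
  \[
    \xi_1+\xi_2\,,\qquad \eta^k_1+\eta^k_2\,,\qquad \xi_1+\eta^k_1\,,\qquad \xi_2+\eta^k_2\,,\qquad \xi_1+\xi_2+\eta^k_1+\eta^k_2
  \]
  lie in $\{0,\pm1\}$.
  Choose $\xi_1\in\{0,1\}$ and $\xi_2\in\{0,-1\}$, and then treat each $k$ on its own.
  If $C$ contains neither $y^k_1$ nor $y^k_2$, there is nothing to choose.
  If it contains both, let $(\eta^k_1,\eta^k_2)=(-1,1)$.
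  Suppose that it contains only $y^k_j$.
  Then let $\eta^k_j=-\xi_j$ if $\xi_j\neq0$, let $\eta^k_j=-\xi_{3-j}$ if $\xi_j=0\neq\xi_{3-j}$, and let $\eta^k_j=1$ if $\xi_1=\xi_2=0$.
  In each case the five sums are as required.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
  Each column of each table contains a single one.
  We first place the $\rho$ ones of the common row and then, independently for each $k$, the $\sigma$ ones of $y^k$.
  So the vector partition function of $A_q$ satisfies
  \[
    T\bigl(b(\rho,\sigma)\bigr) \ = \ \binom3\rho\binom{3-\rho}\sigma^{q} \enspace .
  \]
  The point $(1,1)$ is the barycenter of $(0,1)$, $(0,2)$ and $(3,0)$.
  Hence $b=b(1,1)$ is the barycenter of $b_1=b(0,1)$, $b_2=b(0,2)$ and $b_3=b(3,0)$, and
  \[
    \frac{T(b_1)\,T(b_2)\,T(b_3)}{T(b)^3} \ = \ \frac{3^q\cdot3^q\cdot1}{(3\cdot2^q)^3} \ = \ \frac1{27}\left(\frac98\right)^q \enspace .
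  \]
  Since $(9/8)^6>2$, this exceeds one for $q=30$, where $A_q$ has $121$ rows.
  For general $r$ and $p$ take $q=\lfloor(r-1)/4\rfloor$, append zero rows, and repeat one of the three points.
\end{proof}

\begin{remark}
  Read $\log T(b)$ as the value of the bundle $b$ to a buyer who faces a price vector $\theta$.
  The utility is then the tropical polynomial $\max_b(\log T(b)-\langle\theta,b\rangle)$, and \eqref{eq:barvinok} says that each feasible bundle is demanded at some prices.
  This would be true if $T$ were defined with a maximum in place of the sum, in line with the Unimodularity Theorem of \cite{BK}.
  The example shows that the property is lost when the solutions are counted.
\end{remark}

\subsection*{A bound independent of the data}
We begin with a reduction, which will be used again in Section~\ref{sec:networks}.
In \eqref{eq:barvinok} we may assume that all $T(b_i)$ are positive.
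For fixed $b,b_1,\dots,b_p$ the linear function $\sum_i\alpha_i\log T(b_i)$ attains its maximum over the rational polytope
\begin{equation}\label{eq:alphas}
  \Bigl\{\alpha\in\RR^p_{\geq0} \Bigm| \sum_i\alpha_i=1,\ \sum_i\alpha_ib_i=b\Bigr\}
\end{equation}
at a vertex.
So it is enough to consider rational coefficients and $p\leq r+1$.

\begin{lemma}\label{lem:interpolate}
  Let $Q_0,Q_1$ be integral boxes with $T(Q_0),T(Q_1)>0$, and let $\alpha\in[0,1]$.
  Then there is an integral box $Q\subseteq(1-\alpha)Q_0+\alpha Q_1+[-1,1]^r$ with $T(Q)\geq T(Q_0)^{1-\alpha}T(Q_1)^\alpha$.
\end{lemma}
\begin{proof}
  First let $\alpha$ be a dyadic rational.
  We use induction on its denominator, the cases $\alpha\in\{0,1\}$ being trivial.
  By symmetry assume $\alpha\leq\frac12$, and let $Q'$ be a box for $2\alpha$.
  Then
  \[
    \tfrac12(Q_0+Q') \ \subseteq \ (1-\alpha)Q_0+\alpha Q_1+[-\tfrac12,\tfrac12]^r \enspace .
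  \]
  The box on the left has half-integral vertices.
  So moving each of its bounds outward by at most $\frac12$ gives an integral box $Q$.
  This satisfies the required inclusion, and Lemma~\ref{lem:windows} yields
  \[
    T(Q)^2 \ \geq \ T(Q_0)\,T(Q') \ \geq \ T(Q_0)^{2-2\alpha}\,T(Q_1)^{2\alpha} \enspace .
  \]
  An arbitrary $\alpha$ is a limit of dyadic ones.
  The corresponding boxes lie in a bounded set, so one of them occurs infinitely often.
  That box works for $\alpha$ by continuity.
\end{proof}

The next lemma leads from a box back to its center.
Its proof follows Gurvits' method of eliminating one variable at a time \cite{Gurvits}, which was applied to tables in \cite{BLP}.

\begin{lemma}\label{lem:center}
  For $b\in\ZZ^r$ and $L\in\NN$ we have
  \[
    \inf_{\theta\in\RR^r}\ \sum_{c\in\{-L,\dots,L\}^r}T(b+c)\,e^{\langle\theta,c\rangle} \ \leq \ (2L+1)^r\,T(b) \enspace .
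  \]
\end{lemma}
\begin{proof}
  Let $F_k(\theta_1,\dots,\theta_k)$ be the part of the sum in which $c_{k+1}=\dots=c_r=0$; so $F_0=T(b)$.
  It suffices to show that $\inf F_k\leq(2L+1)\inf F_{k-1}$ for $k\in[r]$.
  Fix $\theta'=(\theta_1,\dots,\theta_{k-1})$, and for $j\in\ZZ$ put
  \[
    f(j) \ = \ \sum_{c'\in\{-L,\dots,L\}^{k-1}}T\bigl(b+(c',j,0,\dots,0)\bigr)\,e^{\langle\theta',c'\rangle} \enspace .
  \]
  Append the columns $-e_1,\dots,-e_{k-1}$ to $A$, and give $-e_i$ the function $t\mapsto e^{\theta_it}$ on $\{-L,\dots,L\}$.
  Then $f(j)$ is the weighted count for this larger matrix at $b+je_k$.
  By Corollary~\ref{cor:lines} the function $f$ is log-concave.

  We have $F_k=\sum_{|j|\leq L}f(j)e^{j\theta_k}$ and $F_{k-1}(\theta')=f(0)$.
  If $f(0)>0$, log-concavity provides $\theta_k$ with $f(j)e^{j\theta_k}\leq f(0)$ for all $j$, and then $F_k\leq(2L+1)f(0)$.
  If $f(0)=0$, the support of $f$ lies on one side of the origin, and $F_k$ tends to zero as $\theta_k\to\infty$ or as $\theta_k\to-\infty$.
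\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
  Let $G=\prod_iT(b_i)^{\alpha_i}>0$ and $p\leq2^L$.
  We claim that there is an integral box $Q\subseteq b+[-L,L]^r$ with $T(Q)\geq G$, whether or not $b=\sum_i\alpha_ib_i$ is integral.
  For $p=1$ take $Q=\{b_1\}$.
  Otherwise split the points into two nonempty groups of size at most $2^{L-1}$.
  Apply induction to each group, with its coefficients rescaled to sum to one, and combine the two boxes by Lemma~\ref{lem:interpolate}.
  This proves the claim.

  Now let $b$ be integral and $\theta\in\RR^r$.
  The function $\varphi(x)e^{\langle\theta,Ax-b\rangle}$ is again a weight, and passing to it does not change $G$.
  So the claim shows that
  \[
    G \ \leq \ \sum_{c\in\{-L,\dots,L\}^r}T(b+c)\,e^{\langle\theta,c\rangle} \qquad\text{for all } \theta\in\RR^r \enspace .
  \]
  Lemma~\ref{lem:center} gives $G\leq(2L+1)^rT(b)$.
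  By the reduction at \eqref{eq:alphas} we may take $L=\lceil\log_2\min(p,r+1)\rceil$.
\end{proof}

An $m\times n$ table is constrained by $m+n-1$ independent equations, which gives the following.

\begin{corollary}\label{cor:tables}
  For $m\times n$ contingency tables, with arbitrary weights and arbitrary bounds on the entries, \eqref{eq:barvinok} holds up to the factor $(2\lceil\log_2(m+n)\rceil+1)^{m+n-1}$, for all $p$ and all margins.
\end{corollary}

\section{Flows and Tables}
\label{sec:networks}
We now come back to the setting of Barvinok's original question.

\subsection*{Planar networks}
Flows in a plane graph are differences of potentials on the faces, and potentials can be rounded coordinatewise.
To exploit this we need an inequality for $k$ functions.
For $k=2$ it is the discrete Pr\'ekopa--Leindler inequality of \cite{KL,HKS}.
We adapt the entropy proof of Gozlan, Roberto, Samson and Tetali \cite{GRST}; the optimality of cyclic splitting which it uses is in the spirit of Hajek \cite{Hajek}.
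We write $\|f\|$ for the sum of all values of $f$, and $\1$ for the all ones vector.

\begin{lemma}\label{lem:k-functions}
  Let $f_1,\dots,f_k$ and $g_0,\dots,g_{k-1}$ be nonnegative functions on $\ZZ^m$ with finite support.
  Suppose that
  \[
    \prod_{i=1}^kf_i(h^i) \ \leq \ \prod_{j=0}^{k-1}g_j\left(\left\lfloor\frac{h^1+\dots+h^k+j\1}k\right\rfloor\right) \qquad\text{for all } h^1,\dots,h^k\in\ZZ^m \enspace .
  \]
  Then $\prod_i\|f_i\|\leq\prod_j\|g_j\|$.
\end{lemma}
\begin{proof}
  The case $m=0$ is trivial.
  For $m>1$ fix the last coordinates of $h^1,\dots,h^k$ and apply induction to the other coordinates.
  This shows that the sums over the first $m-1$ coordinates satisfy the hypothesis in dimension one.
  So let $m=1$.
  We may assume that all $\|f_i\|$ are positive and, after a common translation, that all $f_i$ are supported in $\{0,\dots,M\}$.

  Let $\Phi_i$ be the distribution function of $f_i/\|f_i\|$.
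  For $\omega$ uniform in $(0,1)$ define
  \[
    X_i \ = \ \#\SetOf{t\in\{0,\dots,M-1\}}{\Phi_i(t)<\omega} \qquad\text{and}\qquad Y_j \ = \ \left\lfloor\frac{X_1+\dots+X_k+j}k\right\rfloor \enspace .
  \]
  Then $X_i$ has the distribution $f_i/\|f_i\|$.
  Let $H$ denote the Shannon entropy.
  We have $\log\|f_i\|=\EE\log f_i(X_i)+H(X_i)$, and Jensen's inequality gives $\log\|g_j\|\geq\EE\log g_j(Y_j)+H(Y_j)$.
  In view of the hypothesis it remains to show that
  \begin{equation}\label{eq:entropy}
    \sum_iH(X_i) \ \leq \ \sum_jH(Y_j) \enspace .
  \end{equation}

  Sort the $kM$ numbers $\Phi_i(t)$, for $i\in[k]$ and $0\leq t<M$, as $\tau_1\leq\dots\leq\tau_{kM}$.
  Put $\tau_l=0$ for $l\leq0$ and $\tau_l=1$ for $l>kM$.
  The event $X_1+\dots+X_k\leq l$ has probability $\tau_{l+1}$, and so $Y_j\leq t$ has probability $\tau_{kt+k-j}$.
  With the concave function $\psi(x)=-x\log x$ the two sides of \eqref{eq:entropy} are
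  \[
    \sum_{i=1}^k\sum_{t=0}^M\psi\bigl(\Phi_i(t)-\Phi_i(t-1)\bigr) \qquad\text{and}\qquad \sum_{l=1}^{kM+k}\psi(\tau_l-\tau_{l-k}) \enspace .
  \]
  Both sums apply $\psi$ to the lengths of $k(M+1)$ intervals.
  The two families have the same multiset of left endpoints and the same multiset of right endpoints, and the second family matches these in increasing order.
  Suppose that a family contains intervals $[a,d]$ and $[a',d']$ with $a<a'\leq d'<d$.
  Replacing them by $[a,d']$ and $[a',d]$ keeps the total length, and both new lengths lie between the old ones.
  So the sum of the values of $\psi$ does not decrease.
  Finitely many such steps sort the matching, and this proves \eqref{eq:entropy}.
\end{proof}

\begin{theorem}\label{thm:planar}
  Each planar network satisfies \eqref{eq:barvinok} for all $p$.
  In particular, Barvinok's inequality holds for weighted contingency tables whenever the cells of nonzero weight form a planar bipartite graph.
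\end{theorem}
\begin{proof}
  As $T$ is a product over the connected components, we may assume that the graph is connected.
  By the reduction at \eqref{eq:alphas}, and after repeating points, we have $kb=b_1+\dots+b_k$ with $T(b_i)>0$.
  We must show that $\prod_iT(b_i)\leq T(b)^k$.

  Routing along a fixed spanning tree gives a linear map $R$ with $ARc=c$ whenever $c(V)=0$, and $Rc$ is integral if $c$ is.
  Fix a plane embedding with $m$ bounded faces.
  We view $h\in\ZZ^m$ as a function on the faces which vanishes on the unbounded one.
  Let $(\nabla h)_e$ be its value to the left of the arc $e$ minus its value to the right.
  The boundaries of the bounded faces form a basis of the lattice of integral circulations.
  Hence
  \[
    f_i(h) \ = \ \varphi(Rb_i+\nabla h) \qquad\text{and}\qquad g_j(h) \ = \ \varphi(Rb+\nabla h)
  \]
  have finite support, with $\|f_i\|=T(b_i)$ and $\|g_j\|=T(b)$.

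  We check the hypothesis of Lemma~\ref{lem:k-functions}.
  Given $h^1,\dots,h^k$ with sum $h$, let
  \[
    x^i \ = \ Rb_i+\nabla h^i \qquad\text{and}\qquad y^j \ = \ Rb+\nabla\lfloor(h+j\1)/k\rfloor \enspace .
  \]
  Since $\lfloor j/k\rfloor=0$, this rounding is consistent with the value on the unbounded face.
  The identity $\sum_{j=0}^{k-1}\lfloor(t+j)/k\rfloor=t$ for $t\in\ZZ$ gives $\sum_jy^j=\sum_ix^i$.
  Each integer $y^j_e$ differs by less than one from $(Rb+\nabla h/k)_e$.
  Thus $(y^0_e,\dots,y^{k-1}_e)$ is the most balanced integer vector with the same sum as $(x^1_e,\dots,x^k_e)$.
  It therefore lies in the permutahedron spanned by the permutations of the latter vector.
  The piecewise linear extension of $\log\varphi_e$ is concave, and so $\prod_i\varphi_e(x^i_e)\leq\prod_j\varphi_e(y^j_e)$.
  Multiplying over all arcs gives the hypothesis, and the lemma finishes the proof.
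\end{proof}

\subsection*{Comparing coefficients}
Let us regard the weighted number $T(b)$ of tables with margins $b$ as a polynomial in the cell weights $W_e$.
By Proposition~\ref{prop:exchange} the midpoint inequality holds coefficient by coefficient.
The configuration from Section~\ref{sec:three} shows that this does not extend to three points, even for a single table.

\begin{proposition}\label{prop:cube}
  There are margins $b_1,b_2,b_3$ of a $20\times20$ table, with barycenter $\1$, such that $T(\1)^3-T(b_1)T(b_2)T(b_3)$ has a negative coefficient.
\end{proposition}
\begin{proof}
  Replace each vertex of the graph of the $3$-cube by a copy of $K_{2,3}$, with two \emph{hubs} and three \emph{ports}, and attach the three old edges to the three ports.
  The result is a cubic bipartite graph with $20$ nodes on either side, and we view its edges as cells of the table.
  Let $b_1$, $b_2$ and $b_3$ equal one at each port.
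  At the two hubs of each copy let them equal $(1,2)$, $(2,1)$ and $(0,0)$, respectively.
  We compare the coefficients of the product of the $W_e$ over all edges.

  In $T(\1)^3$ that coefficient counts the proper edge colorings with three colors.
  In each copy every color covers two ports by edges from the hubs, so it occurs on exactly one of the three old edges.
  Conversely, three distinct colors on the old edges extend to the copy in two ways.
  The cube has nine perfect matchings; three of them leave two $4$-cycles, and six leave an $8$-cycle.
  So it has $3\cdot4+6\cdot2=24$ proper edge colorings, and the coefficient is $24\cdot2^8=6144$.

  In $T(b_1)T(b_2)T(b_3)$ the coefficient counts the edge colorings in which color $i$ has the degree vector $b_i$.
  Give color $3$ to all old edges.
  In each copy choose one port, and give color $1$ to its edge to the first hub and to the edges from the other two ports to the second hub.
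  Give color $2$ to the remaining edges.
  This yields $3^8=6561$ colorings.
\end{proof}

\section{Conclusion}
Total unimodularity forces the number of integral solutions to be log-concave along lines, and log-concave up to a factor which depends only on the number of equations.
It does not force log-concavity itself.
What remains open is the special case of incidence matrices.
\begin{question}
  Does \eqref{eq:barvinok} hold for $p\geq3$ in networks which are not planar?
\end{question}
By Theorem~\ref{thm:main} a proof would have to use more about graphs than the total unimodularity of their incidence matrices.
By Proposition~\ref{prop:cube} it cannot be an injection which preserves the sum of the flows.

If $p$ grows with $r$, the two bounds in Theorem~\ref{thm:main} differ by a factor of order $\log\log r$ in the exponent.
\begin{question}
  Is there a constant $C$ such that $\kappa(r,p)\leq C^r$ for all $r$ and $p$?
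\end{question}

\begin{thebibliography}{99}

\bibitem{BK}
E.~Baldwin and P.~Klemperer, \emph{Understanding preferences: ``demand types'', and the existence of equilibrium with indivisibilities}, Econometrica \textbf{87} (2019).

\bibitem{Barvinok:2007}
A.~Barvinok, \emph{Brunn--Minkowski inequalities for contingency tables and integer flows}, Adv. Math. \textbf{211} (2007).

\bibitem{Barvinok:2012}
A.~Barvinok, \emph{Matrices with prescribed row and column sums}, Linear Algebra Appl. \textbf{436} (2012).

\bibitem{Lorentzian}
P.~Br\"and\'en and J.~Huh, \emph{Lorentzian polynomials}, Ann. of Math. (2) \textbf{192} (2020).

\bibitem{BLP}
P.~Br\"and\'en, J.~Leake, and I.~Pak, \emph{Lower bounds for contingency tables via Lorentzian polynomials}, Israel J. Math. \textbf{253} (2023).

\bibitem{CI}
P.~Csikv\'ari and A.~Imolay, \emph{Covers, orientations and factors}, Electron. J. Combin. \textbf{27} (2020).

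\bibitem{GRST}
N.~Gozlan, C.~Roberto, P.-M. Samson, and P.~Tetali, \emph{Transport proofs of some discrete variants of the Pr\'ekopa--Leindler inequality}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{22} (2021).

\bibitem{Gurvits}
L.~Gurvits, \emph{Van der Waerden/Schrijver--Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all}, Electron. J. Combin. \textbf{15} (2008).

\bibitem{Hajek}
B.~Hajek, \emph{Extremal splittings of point processes}, Math. Oper. Res. \textbf{10} (1985).

\bibitem{HKS}
D.~Halikias, B.~Klartag, and B.~A. Slomka, \emph{Discrete variants of Brunn--Minkowski type inequalities}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{30} (2021).

\bibitem{HMMS}
J.~Huh, J.~P. Matherne, K.~M\'esz\'aros, and A.~St.~Dizier, \emph{Logarithmic concavity of Schur and related polynomials}, Trans. Amer. Math. Soc. \textbf{375} (2022).

\bibitem{JKS}
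M.~Joswig, M.~Klimm, and S.~Spitz, \emph{Generalized permutahedra and optimal auctions}, SIAM J. Appl. Algebra Geom. \textbf{6} (2022).

\bibitem{KL}
B.~Klartag and J.~Lehec, \emph{Poisson processes and a log-concave Bernstein theorem}, Studia Math. \textbf{247} (2019).

\bibitem{LY}
J.~Leake and M.~Mohammadi Yekta, \emph{Log-concavity and approximate counting for totally unimodular polytopes}, preprint, 2026. Cited from memory and not verified; no proof here depends on it.

\bibitem{Postnikov}
A.~Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. IMRN (2009), no.~6.

\bibitem{PRW}
A.~Postnikov, V.~Reiner, and L.~Williams, \emph{Faces of generalized permutohedra}, Doc. Math. \textbf{13} (2008).

\bibitem{Schrijver}
A.~Schrijver, \emph{Theory of linear and integer programming}, Wiley, Chichester, 1986.

\end{thebibliography}

\end{document}
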